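\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[The complex Mahler problem]{Local minimality of the polydisc and a second extremal regime in the complex Mahler problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The complex form of Mahler's conjecture asserts that the polydisc minimizes the volume product among unit balls of complex norms. We prove that it is a strict local minimizer in every dimension. We also prove the conjecture for hyperplane sections of the polydisc with small coefficients, and find that these sections attain the conjectured minimum asymptotically. Complex Brunn-Minkowski theory gives further cases. The general conjecture is not settled here.
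\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be the unit ball of a complex norm on $\C^n$, let $K^\circ$ be its polar, and put
$$
M(K):=(2n)!\,|K|\,|K^\circ|.
$$
The complex Mahler conjecture is the inequality
\begin{equation}\label{eq:CM}
M(K)\geq (2\pi^2)^n,
\end{equation}
whose right-hand side is the value of $M$ at the polydisc. Exponential lower bounds for real norms go back to Bourgain-Milman \cite{BM}. Kuperberg \cite{Ku} obtained an explicit one, and Nazarov \cite{Na} gave a proof based on H\"ormander's $L^2$-estimate. The recent solution of the symmetric Mahler conjecture in \cite{Op} gives $M(K)\geq 16^n$. This is weaker than \eqref{eq:CM} by the factor $(8/\pi^2)^n$, and we know of no better general bound in the literature. For Reinhardt bodies, \eqref{eq:CM} follows from Saint-Raymond's work \cite{SR} on unconditional sums.

In the real setting, Nazarov-Petrov-Ryabogin-Zvavitch \cite{NPRZ} proved that the cube is a strict local minimizer, and Kim \cite{Ki} extended this to Hanner polytopes. Our main result (Theorem A) is the corresponding statement for the polydisc. There is a new difficulty, since the polydisc is \emph{not} a local minimizer among real symmetric bodies. A regular $m$-gon has area product $m^2\sin^2(\pi/m)<\pi^2$, so products of polygons approach the polydisc with smaller values of $M$. One has to show that invariance under a single circle rules out this effect in all $n$ factors.

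Our second result (Theorem B) concerns hyperplane sections of the polydisc. The real counterpart, for the cube, was treated by Karasev \cite{Ka}. We give an exact formula for the volume product of these sections and deduce \eqref{eq:CM} when the coefficients of the hyperplane are small. It turns out that the quotient of the two sides of \eqref{eq:CM} then tends to $1$. We do not prove \eqref{eq:CM} for all $K$, nor for all hyperplane sections.

The paper is arranged as follows. Section 2 contains the statements, including an $L^1$-estimate on the torus on which Theorem A rests, and an application to complex interpolation. In section 3 we deduce Theorem A from that estimate, which is proved in section 4. Section 5 is devoted to hyperplane sections.

\section{Torus estimate, main theorem and applications}

\subsection{Circled bodies and the torus estimate}

Write $\langle x,y\rangle=\sum x_j\bar y_j$, and denote by $|\cdot|_p$ the $\ell_p$-norm. Let $\D$ be the closed unit disc and $\T$ the unit circle. By a \emph{circled body} we mean the closed unit ball $K$ of a complex norm $\|\cdot\|_K$. Its support function is
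$$
h_K(y):=\max_{z\in K}\re\langle z,y\rangle,
$$
and $K^\circ:=\{h_K\leq 1\}$. Thus
\begin{equation}\label{eq:Mint}
M(K)=|K|\int_{\C^n}e^{-h_K}.
\end{equation}
The number $M(K)$ is invariant under invertible linear maps.

Let $x$ be a random vector with density $(2\pi)^{-n}e^{-|x|_1}$ on $\C^n$, and write
$$
Y:=x/|x|_1=(t_1U_1,\dots,t_nU_n),\qquad t_j>0,\quad |U_j|=1 .
$$
Then $U$ is uniform on $\T^n$ and independent of $t$, the $t_j$ are exchangeable, and $\sum t_j=1$. For $K\subset\D^n$ we define the \emph{deficit}
\begin{equation}\label{eq:delta}
\delta(K):=1-\E\,h_K(Y)=\E\min_{z\in K}\sum_j t_j(1-\re z_j\bar U_j).
\end{equation}
It is non-negative, and vanishes only for $K=\D^n$. The following estimate controls the norm on the distinguished boundary linearly by the deficit.

\begin{theorem}[The torus estimate]\label{th:torus}
There is a constant $C_n$ such that every circled body with $\frac12\D^n\subset K\subset \D^n$ satisfies
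$$
\E\,\|U\|_K-1\leq C_n\,\delta(K).
$$
\end{theorem}

\subsection{The main theorem, hyperplane sections and interpolation}

Our main theorem is the following.

\medskip
\noindent\textbf{Theorem A.} \emph{For every $n$ there is $\varepsilon_n>0$ with the following property. Let $K$ be a circled body with $(1-\varepsilon_n)\D^n\subset K\subset\D^n$. Then $K$ has a complex linear image $K'\subset\D^n$ such that
$$
M(K)\geq (2\pi^2)^n\,e^{\delta(K')}.
$$
In particular \eqref{eq:CM} holds, with equality if and only if $K$ is a complex linear image of $\D^n$.}

\medskip

By polarity, the unit ball of complex $\ell_1^n$ is a strict local minimizer as well. Next, for a unit vector $a\in\C^{n+1}$, consider
$$
K_a:=\{z\in\D^{n+1}:\langle z,a\rangle=0\}
$$
as a circled body in the $n$-dimensional space $a^\perp$.

\medskip
\noindent\textbf{Theorem B.} \emph{As $|a|_\infty\to0$, uniformly in $n$ and in the unit vector $a$,
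$$
\frac{M(K_a)}{(2\pi^2)^n}=1+\Big(\frac16+o(1)\Big)\sum_j|a_j|^4 .
$$
In particular, there is an absolute constant $c>0$ such that \eqref{eq:CM} holds strictly for $K_a$ and $K_a^\circ$ whenever $|a|_\infty\leq c$.}

\medskip
\noindent\textbf{Remark.} \emph{If all $a_j$ are equal, the quotient is $1+(1+o(1))/(6n)$. Yet the Banach-Mazur distance $d$ from $K_a$ to $\D^n$ is at least $2-2/(n+1)$. Indeed, the Hahn-Banach theorem gives a projection of $\ell_\infty^{n+1}$ onto $a^\perp$ of norm at most $d$. Its average over permutations is the orthogonal projection, whose norm is $2-2/(n+1)$. Hence a proof of \eqref{eq:CM} in general must be asymptotically exact on these bodies too.}

\medskip

Let $K_\theta=[K_0,K_1]_\theta$, $0\leq\theta\leq1$, be the unit balls given by complex interpolation between two circled bodies. Cordero-Erausquin \cite{CE} deduced from Berndtsson's complex Pr\'ekopa theorem \cite{Be} that $\theta\mapsto\log|K_\theta|$ is concave, and used this to prove Santal\'o's upper bound. His argument also propagates lower bounds.

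\medskip
\noindent\textbf{Corollary C.} \emph{If $K_0$ and $K_1$ satisfy \eqref{eq:CM}, then so does every $K_\theta$. This applies to arbitrary linear images of the bodies in Theorems A and B and of their polars. If $K_1$ is a Hermitian ellipsoid and $K_0$ is any circled body, then $K_\theta$ satisfies \eqref{eq:CM} for
$$
\theta\geq\theta_n:=\frac{\log(\pi^2/8)}{\log\big(\frac{\pi^2}{16}\binom{2n}{n}^{1/n}\big)}.
$$
Here $\theta_n\to0.2325\ldots$ as $n\to\infty$.}

\begin{proof}
The duality theorem \cite[section 4.5]{BL} gives $K_\theta^\circ=[K_0^\circ,K_1^\circ]_\theta$. Applying the concavity to both families, we get
$$
M(K_\theta)\geq M(K_0)^{1-\theta}M(K_1)^\theta .
$$
This proves the first assertion. For the second, insert $M(K_1)=\pi^{2n}\binom{2n}{n}$ and the bound $M(K_0)\geq16^n$ from \cite{Op}.
\end{proof}

This is the only place where we use \cite{Op}.

\section{Averages over the facets and proof of the main theorem}

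Here we prove Theorem A, taking Theorem \ref{th:torus} for granted. We may assume $n\geq2$.

\subsection{Normalization}

As in \cite{NPRZ}, we begin with a circumscribed model body of minimal volume.

\begin{lemma}\label{le:position}
For every $\varepsilon>0$ there is $\varepsilon'>0$ such that each circled body with $(1-\varepsilon')\D^n\subset K\subset\D^n$ has a complex linear image $K'$ satisfying
\begin{equation}\label{eq:position}
(1-\varepsilon)\D^n\subset K'\subset\D^n,\qquad e_1,\dots,e_n\in K'.
\end{equation}
\end{lemma}

\begin{proof}
Choose $y^1,\dots,y^n\in K^\circ$ maximizing $|\det(y^1,\dots,y^n)|$. Let $K'$ be the image of $K$ under $x\mapsto(\langle x,y^j\rangle)_j$. Then $K'\subset\D^n$. By maximality and Cramer's rule, $(K')^\circ\subset\D^n$, which means that $e_j\in K'$ for all $j$.

For the $\ell_1$-ball, Hadamard's inequality shows that the maximizing bases are $e_1,\dots,e_n$ up to order and unimodular factors. By compactness, we may therefore choose $y^j$ as close to $e_j$ as we like when $\varepsilon'$ is small. This gives the remaining inclusion.
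\end{proof}

\subsection{Convex functions near the torus}

The points of $K$ that compute the deficit are close to the torus, but they need not be uniformly distributed on small scales. The next lemma shows that this is harmless in the interior of a facet.

\begin{lemma}\label{le:convex}
Fix $m\geq1$, $0<r<1$ and $\gamma>0$. There is $\eta>0$ with the following property. Let $\sigma\geq0$ be a convex function on $\C^m$ with $\sigma(0)=0$. Let $V$ be uniform on $\T^m$, and let $W$ be a random vector with $|W-V|_\infty\leq\eta$. Then
$$
\E\,\sigma(\alpha V)\leq(\alpha+\gamma)\,\E\,\sigma(W),\qquad 0\leq\alpha\leq r.
$$
\end{lemma}

\begin{proof}
Put $s:=\E\,\sigma(W)$ and $\eta_0:=(1-r)/3$, and let $\eta\leq\eta_0$. Partition $\T^m$ into finitely many Borel sets of $|\cdot|_\infty$-diameter at most $\eta_0$ and probability at least $p=p(m,r)>0$. On the event that $V$ lies in a given one of these sets, $W$ takes some value $w$ with $\sigma(w)\leq s/p$.

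Every point of $\T^m$ is within distance $2\eta_0$ of one of the chosen points $w$. So their convex hull has support function at least $(1-2\eta_0)|\cdot|_1$, and it contains $(1-2\eta_0)\D^m=(r+\eta_0)\D^m$. Hence $\sigma\leq s/p$ on $(r+\eta_0)\D^m$.

The point $u:=\alpha V+(\eta_0/\eta)\alpha(V-W)$ lies in this polydisc, and
$$
\alpha V=\frac{\eta_0\,\alpha W+\eta\, u}{\eta_0+\eta}.
$$
Therefore
$$
\sigma(\alpha V)\leq\sigma(\alpha W)+\frac{\eta}{\eta_0}\sigma(u)\leq\alpha\,\sigma(W)+\frac{\eta s}{\eta_0p}.
$$
Take expectations and choose $\eta\leq\gamma\eta_0p$.
\end{proof}

\subsection{Proof of Theorem A}

By Lemma \ref{le:position}, we may assume that $K$ itself satisfies \eqref{eq:position}, with a small $\varepsilon\leq1/2$ to be chosen. Write $\delta:=\delta(K)$.

\smallskip
\emph{Step 1: reduction to an average.} Let $X$ be the radial projection to $\partial\D^n$ of a uniform point of $\D^n$. Integration in polar coordinates gives
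$$
|K|=|\D^n|\;\E\,\|X\|_K^{-2n},\qquad |K^\circ|=|(\D^n)^\circ|\;\E\,h_K(Y)^{-2n}.
$$
By Jensen's inequality,
\begin{equation}\label{eq:jensen}
M(K)\geq(2\pi^2)^n\big((1-\delta)\,\E\,\|X\|_K\big)^{-2n}.
\end{equation}
It suffices to prove
\begin{equation}\label{eq:goal}
\E\,\|X\|_K-1\leq\Big(1-\frac1{2n}\Big)\delta .
\end{equation}
Indeed, this gives $(1-\delta)\E\,\|X\|_K\leq e^{-\delta/(2n)}$, and the theorem follows from \eqref{eq:jensen}.

For $w\in\C^{n-1}$ put
$$
\sigma_j(w):=\|(w_1,\dots,w_{j-1},1,w_j,\dots,w_{n-1})\|_K-1.
$$
This function is convex, and \eqref{eq:position} gives $\sigma_j\geq0$ and $\sigma_j(0)=0$. Let $Z$ be uniform on $\D^{n-1}$ and $V$ uniform on $\T^{n-1}$. Since $K$ is circled,
\begin{equation}\label{eq:facets}
\E\,\|X\|_K-1=\frac1n\sum_j\E\,\sigma_j(Z),\qquad \E\,\sigma_j(V)=\E\,\|U\|_K-1 .
\end{equation}

\smallskip
\emph{Step 2: the supporting points.} Let $z:=\nabla h_K(Y)\in K$. It is defined almost surely and attains the minimum in \eqref{eq:delta}. That minimum is at most $\varepsilon$, and all its terms are non-negative. So on the event $\Omega:=\{\min_k t_k\geq\sqrt\varepsilon\}$ we have, for every $k$,
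$$
\tfrac12|z_k-U_k|^2\leq1-\re z_k\bar U_k\leq\sqrt\varepsilon .
$$
Fix $j$, and on $\Omega$ put
$$
W^j:=(z_k/z_j)_{k\neq j},\qquad V^j:=(U_k/U_j)_{k\neq j}.
$$
Then $|W^j-V^j|_\infty\leq\eta(\varepsilon)$, where $\eta(\varepsilon)\to0$ as $\varepsilon\to0$. Complex homogeneity of the norm gives
\begin{equation}\label{eq:hom}
\sigma_j(W^j)=\frac{\|z\|_K}{|z_j|}-1\leq\frac{1-|z_j|}{|z_j|}\leq\frac{1-\re z_j\bar U_j}{1-\sqrt\varepsilon}.
\end{equation}

The number $\kappa:=\E(t_j\mathbf 1_\Omega)$ does not depend on $j$ or $K$, and tends to $1/n$ as $\varepsilon\to0$. Let $\E_j$ denote expectation with respect to the density $t_j\mathbf 1_\Omega/\kappa$. This density depends only on $t$, so $V^j$ is still uniform on $\T^{n-1}$. Put $s_j:=\E_j\,\sigma_j(W^j)$. By \eqref{eq:delta} and \eqref{eq:hom},
\begin{equation}\label{eq:sj}
\frac1n\sum_j s_j\leq\frac{\delta}{n\kappa(1-\sqrt\varepsilon)} .
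\end{equation}

\smallskip
\emph{Step 3: proof of \eqref{eq:goal}.} Write $Z=(b_kV_k)_k$, where the moduli $b_k$ are independent of $V$, and let $\alpha:=\max_k b_k$. Then $\PP(\alpha\leq r)=r^{2n-2}$ and $\E\,\alpha=1-1/(2n-1)$. The average of $\sigma_j((b_kV_k)_k)$ over $V$ is convex and even in each $b_k$, hence non-decreasing for $b_k\geq0$. We may thus bound it by replacing all $b_k$ with $\alpha$, or with $1$.

Fix $r<1$ and $\gamma>0$, and let $\varepsilon$ be so small that Lemma \ref{le:convex} applies to $(V^j,W^j)$ under $\E_j$. Use that lemma when $\alpha\leq r$. When $\alpha>r$, use the second identity in \eqref{eq:facets} and Theorem \ref{th:torus}. We obtain
$$
\E\,\sigma_j(Z)\leq\Big(1-\frac1{2n-1}+\gamma\Big)s_j+(1-r^{2n-2})\,C_n\delta .
$$
By \eqref{eq:facets} and \eqref{eq:sj},
$$
\E\,\|X\|_K-1\leq\left(\frac{1-\frac1{2n-1}+\gamma}{n\kappa(1-\sqrt\varepsilon)}+(1-r^{2n-2})\,C_n\right)\delta .
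$$
Since $1/(2n-1)>1/(2n)$, we get \eqref{eq:goal} by taking $\gamma$ and $1-r$ small, and then $\varepsilon$ small. All these choices depend only on $n$. \qed

\section{Proof of the torus estimate}

For $u\in\T^n$ put
$$
d(u):=\min_{z\in K}\sum_j(1-\re z_j\bar u_j).
$$
By \eqref{eq:delta} and the independence of $t$ and $U$, we have $\delta(K)\geq\E(\min_jt_j)\,\E\,d(U)$. So it is enough to show that
\begin{equation}\label{eq:torus}
\E\,\|U\|_K-1\leq8\,(40n)^{n/2}\,\E\,d(U).
\end{equation}
We measure distance on $\T^n$ by the maximum of the arc distances of the coordinates, and write $B(u,\rho)$ for the closed balls.

\smallskip
\emph{Step 1: slow variation of $d$.} For $\zeta\in\D$ and $\omega\in\T$ we have
$$
2(1-\re\zeta\bar\omega)=|\zeta-\omega|^2+1-|\zeta|^2.
$$
Hence $1-\re\zeta\bar\omega'\leq2(1-\re\zeta\bar\omega)+|\omega-\omega'|^2$ for $\omega'\in\T$, and so
\begin{equation}\label{eq:slow}
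d(v)\leq2d(u)+n\operatorname{dist}(u,v)^2 .
\end{equation}

\smallskip
\emph{Step 2: if $0<\rho\leq2$ and $d\leq\rho^2/5$ on $B(u,\rho)$, then $\|u\|_K\leq1+2\rho^2/5$.} Let $y=(\tau_jw_j)_j$ with $w\in\T^n$, $\tau_j\geq0$ and $\sum\tau_j=1$. Let $\alpha_j\in[0,\pi]$ be the angle between $u_j$ and $w_j$. Move $u_j$ towards $w_j$ through the angle $\min\{\rho,\alpha_j\}$, and call the result $v_j$.

Since $v\in B(u,\rho)$, there is $z\in K$ with
$$
\re z_j\bar v_j\geq1-\rho^2/5>0\quad\text{for all } j.
$$
Then $|z_j|\geq1-\rho^2/5$. The angle $\beta_j$ between $z_j$ and $v_j$ satisfies $\beta_j^2/5\leq1-\cos\beta_j\leq\rho^2/5$, so $\beta_j\leq\rho$. We claim that
$$
\re z_j\bar w_j\geq\cos\alpha_j-\rho^2/5 .
$$
If $\alpha_j\leq\rho$, this holds because $v_j=w_j$. Otherwise the angle between $z_j$ and $w_j$ is at most $\alpha_j-\rho+\beta_j\leq\alpha_j$, so $\re z_j\bar w_j\geq\cos\alpha_j-(1-|z_j|)$.

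Summing with the weights $\tau_j$ gives $h_K(y)\geq\re\langle u,y\rangle-\rho^2/5$. As $h_K(y)\geq1/2$, we find
$$
\re\langle u,y\rangle\leq(1+2\rho^2/5)\,h_K(y).
$$
This holds for all $y$ with $|y|_1=1$, which proves the assertion.

\smallskip
\emph{Step 3: covering.} Fix $0<\rho\leq2$, and let $v^1,\dots,v^L$ be a maximal $\rho$-separated subset of $\{d>\rho^2/5\}$. By Step 2, the balls $B(v^i,2\rho)$ cover the set where $\|u\|_K>1+2\rho^2/5$. The balls $B(v^i,\rho/\sqrt{10n})$ are disjoint, and \eqref{eq:slow} gives $d\geq\rho^2/20$ on them. Comparing measures, with $s=2\rho^2/5$, we get
$$
\PP(\|U\|_K-1>s)\leq(40n)^{n/2}\;\PP(d(U)\geq s/8),\qquad 0<s\leq 8/5 .
$$
Since $1\leq\|U\|_K\leq2$, integration in $s$ gives \eqref{eq:torus}. \qed

\section{Hyperplane sections of the polydisc}

In this section we prove Theorem B. Put $N:=n+1$. After rotating the coordinates we may assume that $a_j\geq0$. A vanishing coefficient splits off a factor $\D$, which by \eqref{eq:Mint} multiplies $M$ by $2\pi^2$. So we assume that all $a_j>0$. From now on $U$ is uniform on $\T^N$, and
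$$
S:=\sum_ka_kU_k,\qquad S_j:=\sum_{k\neq j}a_kU_k .
$$

\subsection{An exact formula}

Let $J_\nu$ be the Bessel functions, and put
$$
\Lambda(x):=\frac{2J_1(x)}{x},\qquad \Psi_j(t):=\prod_{k\neq j}\Lambda(a_kt).
$$

\begin{proposition}\label{pr:formula}
We have $M(K_a)=(2\pi^2)^n(1-A/2)(1+B)$, where
$$
A:=\sum_j a_j\int_0^\infty J_3(a_jt)\,\Psi_j(t)\,dt,\qquad B:=\sum_j\E\,(a_j^2-|S_j|^2)_+ .
$$
\end{proposition}

\begin{proof}
\emph{Step 1: the section.} We start from the Fourier formula used by Oleszkiewicz-Pe{\l}czy\'nski \cite{OP}. If $Z$ is uniform on $\D^N$, then the density of $\sum a_kZ_k$ at the origin is $\pi^{-N}|K_a|$. Its characteristic function is the integrable radial function $\Psi(t):=\prod_k\Lambda(a_kt)$. By Fourier inversion and $\sum a_j^2=1$,
$$
\pi^{-n}|K_a|=\frac12\int_0^\infty\Psi(t)\,t\,dt=\sum_ja_j\int_0^\infty J_1(a_jt)\,\Psi_j(t)\,dt .
$$
The recurrences for Bessel functions give $J_1=-2\Lambda'-J_3$. Hence
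\begin{equation}\label{eq:section}
\pi^{-n}|K_a|=-2\int_0^\infty\Psi'(t)\,dt-A=2-A .
\end{equation}

\smallskip
\emph{Step 2: the polar.} For $x\in a^\perp$, the Hahn-Banach theorem gives $h_{K_a}(x)=\min_{\C}F$, where
$$
F(c):=\sum_j|x_j+ca_j|.
$$
The function $F$ is convex and proper. Outside finitely many points it is smooth with $\Delta F>0$, so its minimum set has measure zero. For all but finitely many $s>\min F$, the set $\{F=s\}$ is a smooth closed convex curve. Its curvature is $D^2F(\tau,\tau)/|\nabla F|$, where $\tau:=i\nabla F/|\nabla F|$, and its total curvature is $2\pi$. The coarea formula therefore gives
\begin{equation}\label{eq:GB}
2\pi\,e^{-h_{K_a}(x)}=\int_\C e^{-F}\,D^2F(\tau,\tau).
\end{equation}

Write $w:=x+ca$ and $u_j:=w_j/|w_j|$. Then $\nabla F=\sum a_ku_k$ and
$$
D^2F(\tau,\tau)=\sum_j\frac{a_j^2\cos^2\psi_j}{|w_j|},
$$
where $\psi_j$ is the angle between $u_j$ and $\sum a_ku_k$. Now integrate \eqref{eq:GB} over $x\in a^\perp$. The map $(x,c)\mapsto w$ is an isometry onto $\C^N$, and both $e^{-|\zeta|}$ and $e^{-|\zeta|}/|\zeta|$ have integral $2\pi$ over $\C$. Thus
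\begin{equation}\label{eq:polar}
\int_{a^\perp}e^{-h_{K_a}}=(2\pi)^n\sum_ja_j^2\,\E\cos^2\psi_j,
\end{equation}
where $\psi_j$ is now the angle between $U_j$ and $S$.

Conditionally on $|S_j|=R$, the variable $S/U_j$ is distributed as $a_j+R\zeta$ with $\zeta$ uniform on $\T$. So the conditional expectation of $\cos2\psi_j$ is the mean over $\T$ of
$$
\frac{a_j+R\zeta}{a_j+R/\zeta}.
$$
For $R\geq a_j$ this function is holomorphic in the disc and vanishes at $0$. For $R<a_j$ the constant term of its Laurent series on $\T$ is $1-R^2/a_j^2$. Hence the sum in \eqref{eq:polar} equals $(1+B)/2$. Together with \eqref{eq:section} and \eqref{eq:Mint}, this proves the proposition.
\end{proof}

\subsection{Proof of Theorem B}

The functions $J_0$ and $\Lambda$ have a non-degenerate maximum $1$ at the origin, have modulus less than $1$ elsewhere, and are $O(|x|^{-1/2})$ at infinity. So both are bounded in modulus by $(1+c_0x^2)^{-1/4}$ for some $c_0>0$.

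Suppose that $|a|_\infty^2\leq1/32$. By concavity of the logarithm,
$$
\log(1+c_0a_k^2t^2)\geq32a_k^2\log(1+c_0t^2/32).
$$
Since $\sum_{k\neq j}a_k^2\geq1/2$, both $\Psi_j(t)$ and $\Phi_j(t):=\prod_{k\neq j}J_0(a_kt)$ are bounded in modulus by $(1+c_0t^2/32)^{-4}$. Taylor expansion shows that, for each $t$ and uniformly in $j$ and $N$,
$$
\Psi_j(t)\to e^{-t^2/8},\qquad\Phi_j(t)\to e^{-t^2/4}\qquad\text{as }|a|_\infty\to0 .
$$

The function $J_3(x)/x^3$ is bounded and tends to $1/48$ at the origin. Dominated convergence gives
$$
A=\Big(\frac1{48}\int_0^\infty t^3e^{-t^2/8}\,dt+o(1)\Big)\sum_ja_j^4=\Big(\frac23+o(1)\Big)\sum_ja_j^4 .
$$
Similarly, the density of $S_j$ at a point $\zeta$ with $|\zeta|\leq a_j$ is
$$
\frac1{2\pi}\int_0^\infty J_0(|\zeta|t)\,\Phi_j(t)\,t\,dt=\frac1\pi+o(1),
$$
uniformly in $j$ and $\zeta$. Since $(a_j^2-|\zeta|^2)_+$ has integral $\pi a_j^4/2$ over $\C$, we get
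$$
B=\Big(\frac12+o(1)\Big)\sum_ja_j^4 .
$$
Finally $\sum a_j^4\leq|a|_\infty^2\to0$, so
$$
(1-A/2)(1+B)=1+\Big(\frac12-\frac13+o(1)\Big)\sum_ja_j^4 .
$$
Theorem B now follows from Proposition \ref{pr:formula}. \qed

\end{document}
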